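\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2cm,2cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bo}{\beta_o}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}

\title{Glicksberg's theorem for ordered topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Nachbin compactification of a product of completely regular ordered spaces is the product of the Nachbin compactifications of the factors. Apart from degenerate cases, this happens exactly when the upper and lower topologies of the product are the product topologies and Dini's theorem holds on it, either for increasing or for decreasing sequences of continuous monotone functions. If one of two factors is a $k$-space, we obtain a criterion in terms of the factors alone.
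\vspace{0.1cm}

\noindent{\em Mathematics Subject Classification}: 54F05, 54D35, 54B10, 06F30, 06A07.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide for which families of ordered topological spaces the product formula
\begin{equation}\tag{prod}\label{eq:prod}
\bo\Big(\prod_{i} X_i\Big)=\prod_{i}\bo X_i
\end{equation}
holds, where $\bo$ denotes the Nachbin (or ordered Stone--\v Cech) compactification \cite{Nac65}. The question has two extreme cases, in which either the order or the topology is trivial, and they lead to rather different finiteness conditions.

When the order is trivial, $\bo$ is the Stone--\v Cech compactification, and the answer is Glicksberg's theorem \cite{Gli59}: degenerate families aside, the formula holds if and only if the product is pseudocompact. Hewitt \cite{Hew48} had introduced pseudocompact spaces and characterised them as the spaces which are $G_\delta$-dense in their Stone--\v Cech compactification, and Glicksberg \cite{Gli52} had shown that they are the spaces on which Dini's theorem is valid. Frol\'ik \cite{Fro60} gave another proof of the product theorem. Pseudocompactness of the factors is not enough, by an example of Nov\'ak \cite{Nov53}, but it is enough when one of two factors is a $k$-space, as shown by Tamano \cite{Tam60}. An equivariant version is due to de Vries \cite{dV84}.

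When the topology is discrete, pseudocompactness plays no role. By Dickson's lemma \cite{Dic13}, every up-set of $\N\times\N$ is finitely generated, and consequently $\bo(\N\times\N)=\bo\N\times\bo\N$ for the usual order on $\N$. On the other hand, the formula fails for $\N\times\mathbb Z$ and for $\N\times[0,1]$. The relevant notion is now that of a well-quasi-order \cite{Hig52}, and the two situations correspond to each other as follows:
\begin{center}
\begin{tabular}{rl}
Tychonoff space & partially ordered set,\\
cluster point & increasing subsequence,\\
pseudocompact space & well-quasi-ordered set.
\end{tabular}
\end{center}
The problem for ordered spaces was taken up by Kent, Liu and Richmond \cite{KLR95}, who solved it for two totally ordered factors (see also \cite{MR99}). As far as we know, no criterion has been given for general partial orders.

What the two columns have in common is one half of Dini's theorem. We call an ordered space \emph{up-pseudocompact} if every increasing sequence of continuous monotone functions into $[0,1]$ with a continuous limit converges uniformly, and \emph{down-pseudocompact} if this holds for decreasing sequences. There is also a local condition, which is vacuous in both extreme cases: we call a product \emph{bitopological} if its upper and lower topologies are the products of those of the factors. Our main result, Theorem \ref{th:main}, says that
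\begin{quote}
\emph{a non-degenerate family of ordered spaces satisfies \eqref{eq:prod} if and only if its product is bitopological and is up-pseudocompact or down-pseudocompact.}
\end{quote}
There is no restriction on the number of factors. We then show that the local condition can be dropped when one of two factors is a $k$-space, in which case everything can be read off from the factors (Theorem \ref{th:k}). It can also be dropped for arbitrary families of topological lattices. Finally, we work out the criterion for trivial orders, for discrete posets, and for arbitrary families of chains.

The nested boxes in the first half of Lemma \ref{lem:equi} and the argument of Lemma \ref{lem:finite} are adapted from the classical proofs \cite{Gli59,Fro60}. The remaining work is needed because only monotone functions are available, and only one half of Dini's theorem.

\section{Basic assumptions}

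In what follows, \emph{an ordered space is a non-empty completely regular ordered space} in the sense of \cite{Nac65}. This means that the topology and the partial order of $Z$ are both determined by the set $I(Z)$ of continuous monotone maps $Z\to[0,1]$. Every non-empty compact Hausdorff space with a closed partial order is an ordered space \cite{Nac65}. Products carry the product topology and the product order. Every statement has a \emph{dual}, obtained by reversing all orders and replacing each function $f$ by $1-f$.

We use the following notation and terminology.
\begin{enumerate}[--]
\item The set $I(Z)$ is closed under finite maxima and minima. For $a<b$ it is also closed under the \emph{rescaling}
\[
f^{a,b}=\min\Big(1,\max\Big(0,\frac{f-a}{b-a}\Big)\Big).
\]
\item A \emph{lower cozero set} is a set $\{u<t\}$ with $u\in I(Z)$, and an \emph{upper cozero set} is a set $\{u>t\}$. If $z$ lies in a lower cozero set $D$, rescaling gives $d\in I(Z)$ with $d(z)=0$ and $d=1$ outside $D$.
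\item The lower cozero sets are closed under finite intersections and form a base of the \emph{lower topology}; dually we get the \emph{upper topology} (cf.\ \cite{Kun90,Law91}). The intersections of a lower and an upper cozero set form a base of the topology of $Z$.
\item A \emph{cluster point} of a sequence of sets $(A_n)$ is a point every neighbourhood of which meets $A_n$ for infinitely many $n$.
\end{enumerate}

The \emph{Nachbin compactification} $\bo Z$ is the closure of $Z$ in $[0,1]^{I(Z)}$. Every continuous monotone map from $Z$ to a compact ordered space extends uniquely to a continuous monotone map on $\bo Z$. In particular, we may identify $I(Z)$ with $I(\bo Z)$.

For $Z=\prod_iX_i$ there is a canonical continuous monotone surjection $\bo Z\to\prod_i\bo X_i$, and \eqref{eq:prod} means that it is an isomorphism of ordered spaces. Since $I(\bo Z)$ determines the order of $\bo Z$, this is the case precisely when every $f\in I(Z)$ extends to a continuous monotone function on $\prod_i\bo X_i$.

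For $f\in I(X\times Y)$ we consider the monotone map
\[
\Phi_f:X\to\ell^\infty(Y),\qquad\Phi_f(x)=f(x,-).
\]

\begin{lemma}\label{lem:rows}
The pair $X,Y$ satisfies \eqref{eq:prod} if and only if $\Phi_f(X)$ is totally bounded for every $f\in I(X\times Y)$.
\end{lemma}

\begin{proof}
If $f$ has a continuous extension $\bar f$ to $\bo X\times\bo Y$, then $\xi\mapsto\bar f(\xi,-)$ is a continuous map from $\bo X$ to $C(\bo Y)$, and so it has compact image.

Conversely, suppose that $\Phi_f(X)$ is totally bounded, and let $M$ be its closure in $I(\bo Y)\subseteq C(\bo Y)$. This is a compact ordered space. By compactness, its topology is that of pointwise convergence on $Y$. Hence $\Phi_f:X\to M$ is continuous, and it extends to a continuous monotone map $\bar\Phi:\bo X\to M$. Then $(\xi,\eta)\mapsto\bar\Phi(\xi)(\eta)$ is a continuous monotone extension of $f$.
\end{proof}

A family is \emph{non-degenerate} if it can be split into two subfamilies whose products are both infinite; that is, if two factors are infinite or infinitely many factors have more than one point. The product of a degenerate family is the product of a finite subproduct and at most one further factor. By Lemma \ref{lem:rows}, a degenerate family therefore always satisfies \eqref{eq:prod}.

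A \emph{lower box} in $\prod_iX_i$ is a product of lower cozero sets $D_i\subseteq X_i$, with $D_i=X_i$ for all but finitely many $i$. Lower boxes are lower cozero sets. \emph{Upper boxes} are defined dually.

\begin{definition}
The product $\prod_iX_i$ is \emph{bitopological} if every lower cozero set is a union of lower boxes and every upper cozero set is a union of upper boxes.
\end{definition}

\begin{lemma}\label{lem:bitop}
If \eqref{eq:prod} holds, then $Z=\prod_iX_i$ is bitopological.
\end{lemma}

\begin{proof}
Let $f\in I(Z)$ and $f(z)<t$, and let $\bar f$ be the monotone continuous extension of $f$ to $\prod_i\bo X_i$. No point $w$ of the compact set $\{\bar f\ge t\}$ lies below $z$. So for each such $w$ there are an index $i$ and $u\in I(\bo X_i)$ with $u(z_i)=0$ and $u(w_i)=1$. Finitely many of the sets $\{w'\mid u(w'_i)>\frac12\}$ cover $\{\bar f\ge t\}$. The corresponding conditions $u(w'_i)<\frac12$ define a lower box which contains $z$ and on which $f<t$. The other half is dual.
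\end{proof}

Our only tool for building monotone functions from infinitely many pieces is the following lemma, together with its dual.

\begin{lemma}\label{lem:glue}
Let $g,d_1,d_2,\ldots\in I(Z)$, and assume that the sequence of sets $\{d_n<1\}$ has no cluster point in $\{g>0\}$. Then $h=\min(g,\inf_nd_n)$ belongs to $I(Z)$.
\end{lemma}

\begin{proof}
Clearly $h$ is monotone. Near a point of $\{g>0\}$ it is a finite minimum. At a point where $g$ vanishes it is continuous because $0\le h\le g$.
\end{proof}

\section{One-sided pseudocompactness}

\begin{definition}
An ordered space $Z$ is \emph{up-pseudocompact} if every increasing sequence in $I(Z)$ whose pointwise limit is continuous converges uniformly. It is \emph{down-pseudocompact} if the same is true of decreasing sequences.
\end{definition}

These notions are dual to each other. Composing with a projection, one sees that each of them passes from a product to all its subproducts. They can also be expressed by means of cluster points.

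\begin{prop}\label{prop:cluster}
The following assertions are equivalent.
\begin{enumerate}[\em (i)]
\item $Z$ is up-pseudocompact.
\item For every $g\in I(Z)$, every sequence of lower cozero sets each of which meets $\{g=1\}$ has a cluster point in $\{g>0\}$.
\item For every $g\in I(Z)$ and $a<b$, every sequence of lower cozero sets each of which meets $\{g\ge b\}$ has a cluster point in $\{g>a\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Let $z_n\in D_n$ with $g(z_n)=1$, and suppose that the lower cozero sets $D_n$ have no cluster point in $\{g>0\}$. Choose $d_n\in I(Z)$ with $d_n(z_n)=0$ and $d_n=1$ outside $D_n$. By Lemma \ref{lem:glue}, the functions $g_k=\min(g,\inf_{n\ge k}d_n)$ belong to $I(Z)$. They increase pointwise to $g$, because a point of $\{g>0\}$ lies in only finitely many $D_n$. The convergence is not uniform, since $g_k(z_k)=0$ and $g(z_k)=1$.

(ii)$\Rightarrow$(iii). Apply (ii) to $g^{a,b}$.

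(iii)$\Rightarrow$(i). Let $g_n\in I(Z)$ increase to $g\in I(Z)$, but not uniformly. There are $\eps>0$ and points $z_n$ with $g(z_n)-g_n(z_n)>\eps$. After passing to a subsequence, there are $a<b$ such that $g_n(z_n)<a$ and $g(z_n)\ge b$ for all $n$. By (iii), the sets $\{g_n<a\}$ have a cluster point $z$ with $g(z)>a$. Then $g_m(z)>a$ for some $m$. But the neighbourhood $\{g_m>a\}$ of $z$ misses $\{g_n<a\}$ for all $n\ge m$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:suff}
An ordered space $Z$ is up-pseudocompact in each of the following cases.
\begin{enumerate}[\em (1)]
\item Every sequence of non-empty open subsets of $Z$ has a cluster point; that is, $Z$ is pseudocompact.
\item Every sequence in $Z$ has a subsequence which is convergent or increasing.
\end{enumerate}
\end{corollary}

\begin{proof}
We check (ii). Let $D_n$ be lower cozero sets, and let $z_n\in D_n$ with $g(z_n)=1$. In case (1), take a cluster point of the sets $D_n\cap\{g>\frac12\}$. In case (2), take the limit of a convergent subsequence of $(z_n)$, or the first term of an increasing one; the latter lies in infinitely many of the down-sets $D_n$.
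\end{proof}

A continuous image of a pseudocompact space in a metric space is totally bounded. The one-sided counterpart of this fact says that images are well-quasi-ordered up to an arbitrarily small error.

\begin{lemma}\label{lem:wqo}
Let $X$ be up-pseudocompact, let $T$ be a set, and let $\Phi:X\to\ell^\infty(T)$ be continuous and monotone. For every $\eps>0$, every sequence in $X$ has a subsequence $(x_n)$ such that $\Phi(x_m)\le\Phi(x_n)+\eps$ for all $m<n$.
\end{lemma}

\begin{proof}
By Ramsey's theorem, it suffices to find one such pair $m<n$ in an arbitrary sequence $(x_n)$. Put
\[
g_k(x)=\max_{m\le k}\Big(1-\tfrac1\eps\,\big\|(\Phi(x_m)-\Phi(x))^+\big\|\Big)^+ .
\]
This is an increasing sequence in $I(X)$. Each $g_k(x)$ is a $\frac1\eps$-Lipschitz function of $\Phi(x)$, hence so is the limit $g(x)$. Thus $g$ is continuous, and $\|g-g_k\|<1$ for some $k$. Since $g(x_{k+1})=1$, we get $g_k(x_{k+1})>0$. Therefore $\Phi(x_m)\le\Phi(x_{k+1})+\eps$ for some $m\le k$.
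\end{proof}

The two properties together amount to the ordered version of Hewitt's condition.

\begin{prop}\label{prop:Gdelta}
An ordered space $Z$ is both up- and down-pseudocompact if and only if it meets every non-empty $G_\delta$-subset of $\bo Z$.
\end{prop}

\begin{proof}
Assume that $Z$ meets every such set, and let $g_n\to g$ be a monotone, pointwise convergent sequence with $g_n,g\in I(Z)$. For each $\zeta\in\bo Z$ there is a point of $Z$ at which $g$ and all the $g_n$ take the same values as at $\zeta$. Hence $g_n\to g$ pointwise on $\bo Z$, and Dini's theorem applies.

Assume now that some $G_\delta$-set contains a point $\zeta$ and misses $Z$. Then there are $h_1,h_2,\ldots\in I(\bo Z)$ such that no $z\in Z$ satisfies $h_k(z)=h_k(\zeta)$ for all $k$. Put
\[
p=\sum_k2^{-k}(h_k-h_k(\zeta))^+,\qquad q=\sum_k2^{-k}(h_k(\zeta)-h_k)^+ .
\]
The function $p$ is monotone, $q$ is antitone, and $p+q>0$ on $Z$. So $\varphi=p/(p+q)$ belongs to $I(Z)$. As $p+q$ vanishes at $\zeta$, there are $z_n\in Z$ with $(p+q)(z_n)\to0$. Up to duality and passing to a subsequence, $\varphi(z_n)\ge\frac12$ for all $n$. The functions $\min(\varphi,kp)\in I(Z)$ increase pointwise to $\varphi$, and each of them tends to $0$ along $(z_n)$. Hence $Z$ is not up-pseudocompact.
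\end{proof}

\section{Noetherian spaces as factors}

In Glicksberg's theorem, a space which is not pseudocompact can only be multiplied by a finite space. Here we identify the class that replaces finite spaces, and we deduce the necessity of one-sided pseudocompactness.

\begin{definition}
An ordered space $Y$ is \emph{Noetherian} if every increasing sequence in $I(Y)$ converges uniformly. The dual notion is called \emph{co-Noetherian}.
\end{definition}

Noetherian spaces are up-pseudocompact, and subproducts of a Noetherian product are Noetherian.

\begin{lemma}\label{lem:noeth}
Let $Y$ be an ordered space.
\begin{enumerate}[\em (1)]
\item If $Y$ is not Noetherian, there are $y_n\in Y$ and $v_n\in I(Y)$ such that $v_m(y_n)=0$ for $m<n$ and $v_m(y_n)=1$ for $m\ge n$.
\item If $Y$ is Noetherian, then $\dn\eta$ is open in $\bo Y$ for every $\eta\in\bo Y$.
\item If $Y$ is both Noetherian and co-Noetherian, then it is finite.
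\item A product of infinitely many spaces with more than one point is not Noetherian. Neither is a connected space with more than one point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are an increasing sequence $(w_n)$ in $I(Y)$, $\eps>0$ and points $y_n$ such that $w_n(y_n)-w_{n-1}(y_n)>\eps$. For suitable $a<b$, infinitely many $n$ satisfy $w_{n-1}(y_n)\le a$ and $w_n(y_n)\ge b$. Keep only these indices and put $v_n=w_n^{a,b}$.

(2) The set $J=\{u\in I(\bo Y)\mid u(\eta)=0\}$ is closed under finite maxima. It contains some $u$ such that $\|u'-u\|<\frac12$ for all $u'\ge u$ in $J$, since otherwise we could build an increasing sequence which is not Cauchy. If $\eta'\not\le\eta$, there is $u'\in J$ with $u'(\eta')=1$. Comparing $u$ with $\max(u,u')$ gives $u(\eta')>\frac12$. Hence $\dn\eta=\{u<\frac12\}$.

(3) By (2) and its dual, the compact space $\bo Y$ is discrete.

(4) In the first case, choose for infinitely many factors a continuous monotone function taking both values $0$ and $1$. The successive maxima of these functions, regarded on the product, do not form a Cauchy sequence. In the second case, (2) would make every $\dn y$ clopen in $Y$, hence equal to $Y$.
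\end{proof}

\begin{prop}\label{prop:mix}
Assume that $X$ is not down-pseudocompact and that $Y$ is not Noetherian. Then $X\times Y$ is not up-pseudocompact, and the pair $X,Y$ does not satisfy \eqref{eq:prod}.
\end{prop}

\begin{proof}
By the dual of Proposition \ref{prop:cluster}, there are $g\in I(X)$, upper cozero sets $U_n$ and points $x_n\in U_n$ with $g(x_n)=0$, such that $(U_n)$ has no cluster point in $\{g<1\}$. Each $x_i$ lies in only finitely many $U_n$. Passing to a subsequence, we may assume that $x_i\notin U_n$ for $n>i$. Choose $u_n\in I(X)$ with $u_n(x_n)=1$ and $u_n=0$ outside $U_n$, and choose $y_n$ and $v_n$ as in Lemma \ref{lem:noeth}(1). The functions
\[
f_k(x,y)=\max\Big(g(x),\ \max_{n\le k}\min\big(u_n(x),v_n(y)\big)\Big)
\]
increase to a function $f$, which belongs to $I(X\times Y)$ by the dual of Lemma \ref{lem:glue}.

At the point $(x_i,y_j)$, the $n$-th term vanishes unless $j\le n\le i$, and the $i$-th term equals $1$ if $j\le i$. Therefore
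\[
f(x_i,y_j)=\begin{cases}1&\text{if }j\le i,\\0&\text{if }j>i,\end{cases}
\qquad\text{and}\qquad f_k(x_{k+1},y_{k+1})=0 .
\]
So $(f_k)$ does not converge uniformly. Moreover, the functions $\Phi_f(x_i)$ are at distance $1$ from each other, and \eqref{eq:prod} fails by Lemma \ref{lem:rows}.
\end{proof}

\begin{prop}\label{prop:nec}
Assume that the pair $X,Y$ satisfies \eqref{eq:prod}.
\begin{enumerate}[\em (1)]
\item If $X$ and $Y$ are up-pseudocompact, then so is $X\times Y$.
\item If $X$ and $Y$ are infinite, then $X\times Y$ is up-pseudocompact or down-pseudocompact.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $g_n\in I(X\times Y)$ increase to $g\in I(X\times Y)$, and extend all these functions to $\bo X\times\bo Y$. For $y\in Y$, the convergence $g_n(-,y)\to g(-,y)$ is uniform on $X$, and so it holds on $\bo X$. Hence, for each $\xi\in\bo X$, the functions $g_n(\xi,-)$ increase to $g(\xi,-)$ on $Y$. This convergence is uniform too, and so it holds on $\bo Y$. Now Dini's theorem applies on $\bo X\times\bo Y$.

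(2) Suppose not. By (1) and its dual, one of the factors, say $X$, is not down-pseudocompact, and one of the factors is not up-pseudocompact. By Proposition \ref{prop:mix}, $Y$ is Noetherian, and hence up-pseudocompact. So it is $X$ which is not up-pseudocompact. By the dual of Proposition \ref{prop:mix}, $Y$ is co-Noetherian. Then $Y$ is finite by Lemma \ref{lem:noeth}(3), a contradiction.
\end{proof}

\section{The product theorem}

We turn to sufficiency. The first step reduces the total boundedness required in Lemma \ref{lem:rows} to the continuity of $\Phi_f$.

\begin{lemma}\label{lem:tb}
Let $X$ be up-pseudocompact, and assume that $X$ is down-pseudocompact or that $Y$ is Noetherian. If $f\in I(X\times Y)$ and $\Phi_f$ is continuous, then $\Phi_f(X)$ is totally bounded.
\end{lemma}

\begin{proof}
Let $\eps>0$. We show that every sequence $(x_n)$ has two terms whose images are at distance at most $3\eps$. By Lemma \ref{lem:wqo} we may assume that $\Phi_f(x_m)\le\Phi_f(x_n)+\eps$ for all $m<n$.

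If $X$ is down-pseudocompact, the dual of Lemma \ref{lem:wqo} gives $m<n$ which also satisfy $\Phi_f(x_n)\le\Phi_f(x_m)+\eps$. If $Y$ is Noetherian, the increasing sequence $w_n=\max_{m\le n}\Phi_f(x_m)$ in $I(Y)$ is Cauchy, and $\|w_n-\Phi_f(x_n)\|\le\eps$ for all $n$. In both cases the claim follows.
\end{proof}

Continuity of $\Phi_f$ consists of an upper and a lower estimate. We have only one of the two Dini properties, so the two estimates need different arguments.

\begin{lemma}\label{lem:equi}
If $X\times Y$ is bitopological and up-pseudocompact, then $\Phi_f$ is continuous for every $f\in I(X\times Y)$.
\end{lemma}

\begin{proof}
Fix $x_0\in X$. We claim that, for every $f\in I(X\times Y)$, there is a neighbourhood $W$ of $x_0$ such that, for all $x\in W$ and $y\in Y$,
\begin{align}
f(x_0,y)=0&\ \Longrightarrow\ f(x,y)<1,\tag{upp}\label{eq:upp}\\
f(x_0,y)=1&\ \Longrightarrow\ f(x,y)>0.\tag{low}\label{eq:low}
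\end{align}
Applying the claim to the rescalings $f^{(k-1)/N,\,k/N}$, for $k=1,\dots,N$, gives a neighbourhood of $x_0$ on which $\|\Phi_f(x)-\Phi_f(x_0)\|\le2/N$. So the claim proves the lemma.

Suppose that no neighbourhood satisfies \eqref{eq:upp}. Put $W_0=X$. Given a lower cozero set $W_{n-1}\ni x_0$, choose $x_n\in W_{n-1}$ and $y_n\in Y$ with $f(x_0,y_n)=0$ and $f(x_n,y_n)=1$. As the product is bitopological, there are lower cozero sets $W_n\subseteq W_{n-1}$ and $V_n\subseteq Y$ with
\[
(x_0,y_n)\in W_n\times V_n\subseteq\{f<\tfrac12\}.
\]
Put $B_n=W_{n-1}\times V_n$. The sequence $(B_n)$ has no cluster point in $\{f>\frac12\}$. Indeed, let $O\times O'$ be an open rectangle which meets $B_m$ and $B_n$, with $m<n$. Then $O$ meets $W_{n-1}\subseteq W_m$ and $O'$ meets $V_m$, so $O\times O'$ is not contained in $\{f>\frac12\}$. On the other hand, $B_n$ is a lower cozero set which contains the point $(x_n,y_n)$ of $\{f=1\}$. This contradicts Proposition \ref{prop:cluster}(iii).

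Suppose that no neighbourhood satisfies \eqref{eq:low}. The dual construction gives upper cozero sets $X=W_0\supseteq W_1\supseteq\cdots$ and $V_n\subseteq Y$, and points $z_n=(x_n,y_n)$ of $B_n=W_{n-1}\times V_n$, such that
\[
f(z_n)=0\qquad\text{and}\qquad W_n\times V_n\subseteq\{f>\tfrac12\}.
\]
As above, $(B_n)$ has no cluster point in $\{f<\frac12\}$. For $m<n$ we have $x_n\in W_m$ and $f(z_n)=0$. Hence $y_n\notin V_m$, and so $z_n\notin B_m$. Choose $u_n\in I(X\times Y)$ with $u_n(z_n)=1$ and $u_n=0$ outside $B_n$. The functions
\[
g_k=\max\big(\min(1,2f),u_1,\dots,u_k\big)
\]
increase to a function $g$, which is continuous by the dual of Lemma \ref{lem:glue}. But $g_k(z_{k+1})=0$ and $g(z_{k+1})=1$. This contradicts up-pseudocompactness.
\end{proof}

The next lemma deals with infinitely many factors.

\begin{lemma}\label{lem:finite}
Let $Z=\prod_iX_i$ be bitopological and up-pseudocompact, let $f\in I(Z)$ and let $\eps>0$. There is a finite set $F$ of indices such that $|f(z)-f(z')|\le\eps$ whenever $z$ and $z'$ agree on $F$.
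\end{lemma}

\begin{proof}
Using rescalings as before, it suffices to find a finite $F$ such that no points $z,z'$ which agree on $F$ satisfy $f(z)=1$ and $f(z')=0$. Suppose that there is none.

Put $F_0=\varnothing$. Given a finite set $F_{n-1}$, choose $z_n$ and $z_n'$ which agree on $F_{n-1}$, with $f(z_n)=1$ and $f(z'_n)=0$. Choose a lower box $E_n$ with $z_n'\in E_n\subseteq\{f<\frac12\}$, and a finite set $F_n\supseteq F_{n-1}$ containing all coordinates restricted by $E_n$. Let $D_n$ be the lower box obtained from $E_n$ by dropping the restrictions on $F_n\setminus F_{n-1}$. Then $z_n\in D_n$.

By Proposition \ref{prop:cluster}(iii), some basic open set $O\subseteq\{f>\frac12\}$ meets infinitely many $D_n$. The sets $F_n\setminus F_{n-1}$ are pairwise disjoint. So there is $n$ such that $O$ meets $D_n$ and restricts no coordinate in $F_n\setminus F_{n-1}$. Take a point of $O\cap D_n$ and replace its coordinates in $F_n\setminus F_{n-1}$ by those of $z'_n$. The result lies in $O\cap E_n$, which is empty.
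\end{proof}

\begin{theorem}\label{th:main}
Let $(X_i)$ be a non-degenerate family of ordered spaces, and let $Z=\prod_iX_i$. The following assertions are equivalent.
\begin{enumerate}[\em (i)]
\item $\bo Z=\prod_i\bo X_i$.
\item $Z$ is bitopological, and it is up-pseudocompact or down-pseudocompact.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The product is bitopological by Lemma \ref{lem:bitop}. Write $Z=X\times Y$ with infinite subproducts $X$ and $Y$. The canonical isomorphism factors as
\[
\bo Z\longrightarrow\bo X\times\bo Y\longrightarrow\prod_i\bo X_i .
\]
The first map is surjective, so it is an isomorphism as well. Now apply Proposition \ref{prop:nec}(2).

(ii)$\Rightarrow$(i). Here non-degeneracy is not needed. By duality we may assume that $Z$ is up-pseudocompact.

Consider first two factors $X$ and $Y$. Then $X$ is up-pseudocompact. By Proposition \ref{prop:mix}, $X$ is down-pseudocompact or $Y$ is Noetherian. So \eqref{eq:prod} follows from Lemmas \ref{lem:equi}, \ref{lem:tb} and \ref{lem:rows}.

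Both hypotheses pass to subproducts, as one sees by composing with the projection and projecting boxes. They are also preserved when factors are grouped together, because lower and upper boxes are cozero sets of the same kind. By induction, every finite subfamily satisfies \eqref{eq:prod}.

Finally, let $f\in I(Z)$ and fix a point $o\in Z$. For a finite set $F$ of indices, let $f_F(z)$ be the value of $f$ at the point which agrees with $z$ on $F$ and with $o$ elsewhere. By the finite case, $f_F$ extends to a continuous monotone function on $\prod_i\bo X_i$. By Lemma \ref{lem:finite}, $f$ is a uniform limit of such functions. As $Z$ is dense in $\prod_i\bo X_i$, their extensions converge uniformly to a continuous monotone extension of $f$.
\end{proof}

If the family splits into two subproducts neither of which is Noetherian or co-Noetherian, the one-sided alternative disappears.

\begin{corollary}
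Assume that infinitely many $X_i$ have more than one point, or that two of them are connected and have more than one point. Then \eqref{eq:prod} holds if and only if $Z$ is bitopological and $G_\delta$-dense in $\bo Z$. If, moreover, every $X_i$ is Lindel\"of, then \eqref{eq:prod} holds if and only if every $X_i$ is compact.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:noeth}(4) and its dual, $Z=X\times Y$ with subproducts that are neither Noetherian nor co-Noetherian. If \eqref{eq:prod} holds for the family, it holds for $X,Y$. By Proposition \ref{prop:mix} and its dual, $X$ and $Y$ are then both up- and down-pseudocompact. So is $Z$, by Proposition \ref{prop:nec}(1) and its dual, and hence so is every $X_i$. The first claim now follows from Theorem \ref{th:main} and Proposition \ref{prop:Gdelta}. For the second, recall that a $G_\delta$-dense Lindel\"of subspace of a compact Hausdorff space is the whole space.
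\end{proof}

\section{Products with a $k$-space}

By Nov\'ak's example, the conditions of Theorem \ref{th:main} cannot in general be tested on the factors. We now show that they can be when one of two factors is a $k$-space, for instance first countable or locally compact. For trivial orders this is Tamano's theorem \cite{Tam60}.

\begin{theorem}\label{th:k}
Let $X$ and $Y$ be infinite ordered spaces, and assume that $X$ is a $k$-space. The following assertions are equivalent.
\begin{enumerate}[\em (i)]
\item $\bo(X\times Y)=\bo X\times\bo Y$.
\item $X\times Y$ is up-pseudocompact or down-pseudocompact.
\item After possibly reversing both orders, the following three conditions hold:
\begin{enumerate}[--]
\item $X$ and $Y$ are up-pseudocompact;
\item $X$ is down-pseudocompact or $Y$ is Noetherian;
\item $Y$ is down-pseudocompact or $X$ is Noetherian.
\end{enumerate}
\end{enumerate}
\end{theorem}

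\begin{proof}
(i)$\Rightarrow$(ii) is Proposition \ref{prop:nec}(2), and (ii)$\Rightarrow$(iii) follows from Proposition \ref{prop:mix}.

(iii)$\Rightarrow$(i). Let $f\in I(X\times Y)$. By Lemmas \ref{lem:rows} and \ref{lem:tb}, it suffices to show that $\Phi_f$ is continuous on every compact set $K\subseteq X$. The map $\Psi:Y\to C(K)$ given by $\Psi(y)=f(-,y)|_K$ is continuous and monotone. Fix $x_0\in K$ and $\eps>0$.

There is a finite set $S\subseteq Y$ such that for every $y\in Y$ some $s\in S$ satisfies
\[
\Psi(s)\le\Psi(y)+\eps\qquad\text{and}\qquad f(x_0,y)\le f(x_0,s)+\eps .
\]
Indeed, otherwise there would be a sequence $(y_n)$ in which no pair $(s,y)=(y_m,y_n)$ with $m<n$ satisfies both inequalities. Along a subsequence the values $f(x_0,y_n)$ differ by less than $\eps$. Then the first inequality always fails, contrary to Lemma \ref{lem:wqo}.

For $x\in K$ close to $x_0$ we have $f(x,s)\ge f(x_0,s)-\eps$ for all $s\in S$. For such $x$, for any $y\in Y$ and for $s$ as above,
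\[
f(x,y)\ge f(x,s)-\eps\ge f(x_0,s)-2\eps\ge f(x_0,y)-3\eps .
\]
It remains to obtain $f(x,y)\le f(x_0,y)+3\eps$ for all $y$ and all $x\in K$ close to $x_0$. If $Y$ is down-pseudocompact, this follows by the dual argument. If $X$ is Noetherian, it holds on $\dn x_0$, which is a neighbourhood of $x_0$ by Lemma \ref{lem:noeth}(2).
\end{proof}

Even the two-sided condition is strictly weaker than pseudocompactness.

\begin{example}
Let $K$ be obtained from $(\omega_1+1)\times(\omega+1)$ by adding a sequence of isolated points $z_n$ converging to the corner $\zeta=(\omega_1,\omega)$. Give $K$ the order generated by
\[
(\omega_1,2n)<z_n<(\omega_1,2n+1)\qquad(n<\omega).
\]
This order is closed. Let $X=K\setminus\{\zeta\}$. Every continuous real function on the Tychonoff plank has a limit at $\zeta$ \cite[8.20]{GJ60}, and a function in $I(X)$ has the same limit along $(z_n)$ by monotonicity. Hence $\bo X=K$. As $\{\zeta\}$ is not a $G_\delta$-set, $X$ is up- and down-pseudocompact by Proposition \ref{prop:Gdelta}. It is locally compact, so $\bo(X\times X)=K\times K$ by Theorem \ref{th:k}. However, $X$ is not pseudocompact, since the points $z_n$ form an infinite clopen discrete subset.
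\end{example}

\section{The product theorem in special cases: from pseudocompact spaces\\to well-quasi-orders}

For many familiar classes of factors, every product is bitopological. Let us call an ordered space \emph{tame} if, for every point $x$ and every neighbourhood $C$ of $x$, the set $\dn C$ contains a lower cozero set containing $x$, and $\up C$ contains an upper cozero set containing $x$.

\begin{prop}\label{prop:tame}
Every product of tame spaces is bitopological. An ordered space is tame if its order is equality, if its topology is discrete, or if it is a lattice with separately continuous operations. In particular, totally ordered spaces are tame.
\end{prop}

\begin{proof}
If $f$ is monotone and $f<t$ on a basic open set $\prod_iC_i$, then $f<t$ on $\prod_i\dn C_i$. Together with its dual, this gives the first claim. Tameness is clear for trivial orders and for discrete topologies.

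In a lattice, let $x\in\{u<1\}\cap\{u'>0\}\subseteq C$, with $u$ and $u'$ continuous and monotone. Then $\{z\mid u(z\vee x)<1\}$ is a lower cozero set containing $x$. Each of its points $z$ lies below $z\vee x$, and $z\vee x\in C$ because $u'(z\vee x)\ge u'(x)>0$. The other half is dual.

In a totally ordered space, the maps $z\mapsto z\vee x$ and $z\mapsto z\wedge x$ are continuous on each of the closed sets $\dn x$ and $\up x$, which cover the space.
\end{proof}

Thus \emph{a non-degenerate family of tame spaces satisfies \eqref{eq:prod} if and only if its product is up-pseudocompact or down-pseudocompact}. We spell this out in three cases.

\subsection*{Glicksberg's pseudocompact products}
Let the order of $Z$ be equality, so that $\bo Z=\beta Z$. If $h$ is an unbounded continuous function on $Z$, then the functions $\min(1,k/(1+|h|))$ increase to $1$, but not uniformly. By this and Corollary \ref{cor:suff}(1), each of the two one-sided conditions is equivalent to pseudocompactness, and we recover the theorem of \cite{Gli59}.

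\subsection*{Well-quasi-ordered sets}
A poset is \emph{well-quasi-ordered} if every sequence $(z_n)$ has terms $z_m\le z_n$ with $m<n$; equivalently, if every sequence has an increasing subsequence. Such a poset, with the discrete topology, is up-pseudocompact by Corollary \ref{cor:suff}(2). Conversely, if a sequence $(z_n)$ has no such terms, the characteristic functions of the sets $\up\{z_1,\dots,z_k\}$ increase but do not converge uniformly. A product of two non-empty posets is well-quasi-ordered exactly when both factors are. We obtain:

\begin{theorem}
Two infinite discrete posets satisfy \eqref{eq:prod} if and only if they are both well-quasi-ordered or their opposites are both well-quasi-ordered.
\end{theorem}

\subsection*{Totally ordered spaces}
For two factors, this is the case settled in \cite{KLR95}. We can allow arbitrary families.

\begin{theorem}
A non-degenerate family $(X_i)$ of totally ordered spaces satisfies \eqref{eq:prod} if and only if one of the following conditions holds.
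\begin{enumerate}[\em (a)]
\item Every $X_i$ is countably compact.
\item Only finitely many $X_i$ have more than one point and, after possibly reversing all orders:
\begin{enumerate}[--]
\item every decreasing sequence in every $X_i$ converges;
\item whenever some $X_i$ has a divergent increasing sequence, all the other factors are well-ordered.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
In a totally ordered space $X$, every sequence has a monotone subsequence. Since order-convex open sets form a base, a monotone sequence converges to each of its cluster points. So $X$ is countably compact if and only if all monotone sequences converge, and then it is sequentially compact.

Let $(x_n)$ be strictly increasing in $X$, and choose $u_n\in I(X)$ with $u_n(x_n)=0$ and $u_n(x_{n+1})=1$. The sequence $(u_n)$ decreases, but not uniformly, to the characteristic function of the complement of the open set $D=\bigcup_n\dn x_n$. Hence $X$ is not co-Noetherian. A point of $\overline D\setminus D$ would be a limit of $(x_n)$. So if $(x_n)$ diverges, $D$ is clopen and $X$ is not down-pseudocompact. Dually, a Noetherian $X$ is well-ordered, and in an up-pseudocompact $X$ all decreasing sequences converge.

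Assume \eqref{eq:prod}, and assume that (a) fails. Up to duality, some factor has a divergent increasing sequence, so $Z=\prod_iX_i$ is not down-pseudocompact. By Theorem \ref{th:main}, $Z$ is up-pseudocompact, and therefore all decreasing sequences in the factors converge. If $X_i$ is any factor with a divergent increasing sequence, then $\prod_{j\ne i}X_j$ is Noetherian by Proposition \ref{prop:mix}. So its factors are well-ordered, and by Lemma \ref{lem:noeth}(4) only finitely many of them have more than one point. This proves (b).

For the converse, by Proposition \ref{prop:tame} and Theorem \ref{th:main} it suffices to show that $Z$ is up-pseudocompact. In case (a), countable subproducts are sequentially compact. Countably many basic open sets restrict only countably many coordinates, so Corollary \ref{cor:suff}(1) applies. In case (b), every sequence in $Z$ has a subsequence which is monotone in each coordinate. If this subsequence diverges, it is divergent and increasing in some coordinate. The other factors are then well-ordered, so the subsequence is eventually increasing in all coordinates. Hence Corollary \ref{cor:suff}(2) applies.
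\end{proof}

\subsection*{A product which is not bitopological}
The local condition in Theorem \ref{th:main} can fail, even for metrisable factors. The following example is modelled on the usual one for products of sequential fans.

For a set $S$, let $X_S$ be the topological sum of a point $\top$ and of convergent sequences $C_s=\{p_{s,k}\mid k\le\omega\}$, $s\in S$. The only strict order relations are $p_{s,\omega}<\top$. The clopen up-sets determine the topology and the order, so $X_S$ is an ordered space. In $X_{\N^\N}\times X_\N$ consider
\[
E=\{(p_{\varphi,k},\,p_{m,l})\mid k\le m,\ l\le\varphi(m)\}.
\]
This set consists of isolated maximal points and meets each $C_\varphi\times C_m$ in a finite set. Hence its complement is a lower cozero set, which contains $(\top,\top)$. Let $W\times V$ be a lower box containing $(\top,\top)$. Choose $\varphi$ with $p_{m,\varphi(m)}\in V$ for all $m$, and then a finite $k$ with $p_{\varphi,k}\in W$. The point $(p_{\varphi,k},p_{k,\varphi(k)})$ lies in $E\cap(W\times V)$. So the product is not bitopological.

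By Theorems \ref{th:k} and \ref{th:main}, this product is neither up- nor down-pseudocompact. We do not know whether an up-pseudocompact product is always bitopological. If it is, the local condition could be omitted from Theorem \ref{th:main} in full generality. In a counterexample with two factors, neither factor could be a $k$-space, and at least one would not be tame.

\end{document}
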